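\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title{The cobordism recursion on $\oM_{0,n}$ without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ellis-Bloor's recursion for the one-point psi-class
intersections on $\oM_{0,n}$ in algebraic cobordism. Equivariant localization on a
space of stable maps is replaced by a telescoping sum over boundary divisors and by
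the dilaton equation, for which we also give a short proof. The closed formulas for
the hyperbolic formal group law and for twisted $\chi_y$-genera follow.
\end{abstract}

\maketitle

\section{Introduction}

The psi-classes on the moduli space $\oM_{0,n}$ of stable $n$-pointed rational curves
have intersection numbers in algebraic cobordism $\Omega^*$ \cite{LM}, with values in
the Lazard ring $\L^*$. The main theorem of Ellis-Bloor's paper \cite{EB2} is a
recursion for those involving a single marked point, among which are the classes
$[\oM_{0,n}]$. The purpose of this article is to prove that recursion by more
elementary means, and then to deduce its two applications. Varieties are defined over
an algebraically closed field of characteristic zero.

\subsection{The recursion in cobordism}

We keep the conventions of \cite{EB2}. A line bundle $L$ has a class
$\psi(L)=-c_1^\Omega(L^\vee)$, and $+_\Omega$ is the formal group law for which
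$\psi(L\otimes M)=\psi(L)+_\Omega\psi(M)$. Its inverse is written
$\bar x=-x+\cdots$. We put $\psi_i=\psi(L_i)$, where $L_i$ is the cotangent line at
the $i$th marking, and write $\int_X^\Omega$ for pushforward to a point. Let
\[
A_n(t)=\int_{\oM_{0,n}}^\Omega\frac{1}{t+_\Omega\psi_1}\in\L^*(\!(t)\!),
\qquad
E(t,q)=t-q+\sum_{n\ge3}\frac{q^{n-1}}{(n-1)!}A_n(t),
\]
where the fraction is expanded in powers of the nilpotent class $\psi_1$. Call a
Laurent series in $t$, or a power series in $q$ whose coefficients are such series,
\emph{regular} if it contains no negative power of $t$.

\begin{thm}[{\cite[Theorem 1.6]{EB2}}]\label{Main}
The series
\begin{equation}\label{Product}
\frac{\partial E(t,q)}{\partial q}\cdot\frac{E(\bar t,q)}{\bar t}
\end{equation}
is regular. This property and the value $\int_{\oM_{0,3}}^\Omega1=1$ uniquely
determine $\int_{\oM_{0,n}}^\Omega\psi_1^j\in\L^*$ for all $n\ge3$ and
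$0\le j\le n-3$.
\end{thm}

We obtain Theorem \ref{Main} from the following statement, which is also the most
convenient one for applications.

\begin{prop}\label{Log}
The series $W(t,q)=t\log\bigl(E(t,q)/t\bigr)$ is regular.
\end{prop}

The proof in \cite{EB2} takes place on the space of stable maps
$\oM_{0,n}(\P^1,1)$. It requires equivariant algebraic cobordism, Krishna's
localization theorem \cite{Krishna}, the fixed loci of a torus action, and a
deformation-theoretic computation of their equivariant Euler classes. None of these
appears below. We start from the usual expression of $L_1$ as a sum of boundary
divisors and add the divisors one size at a time, which gives a topological recursion
relation (Proposition \ref{TRR}). We integrate this relation against $1$ and against
$\psi_1$, using the dilaton equation (Proposition \ref{Dilaton}) for the latter.
Proposition \ref{Log} then follows by taking a quotient. Beyond the formal properties
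of $\Omega^*$, we quote only classical facts about $\oM_{0,n}$ and the Riemann--Roch
formula expressing a cobordism class through characteristic numbers. No result of
\cite{EB1,EB2} is assumed.

The strategy has a model in cohomology. Givental \cite[Theorem 1]{Givental} showed
that the topological recursion relations and the string and dilaton equations
characterize a class of Lagrangian cones, and for a point the cone is swept out by
multiples of $e^{\tau/z}$. Coates--Givental \cite{CG} carried this picture over to
rational complex cobordism with their quantum Hirzebruch--Riemann--Roch theorem. The
form $E=te^{W/t}$ is what their description leads one to expect, and our contribution
is the direct proof. Ordering boundary divisors by size is familiar from Keel
\cite{Keel}, and a restriction similar to \eqref{Restrict} below occurs in the normal
bundle computation of \cite[Lemma 3.4]{EB1}. The dilaton equation in cobordism is
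\cite[Proposition 1.2]{EB2}, where its rational form is credited to Givental and the
proof goes through Keel's sequence of blow-ups. Our proof instead borrows from Mumford
\cite{Mumford} the observation that a cotangent class annihilates everything supported
at the nodes.

\subsection{The hyperbolic formal group law and twisted $\chi_y$-genera}

Let $\int^H$ be the image of $\int^\Omega$ under the homomorphism
$\L^*\to\Z[\alpha,\beta]$ that takes $+_\Omega$ to
\[
u+_Hv=\frac{u+v+(\alpha+\beta)uv}{1-\alpha\beta uv}.
\]
Put $\Phi_\lambda(q)=(e^{\lambda q}-1)/\lambda\in\Q[\lambda][\![q]\!]$, and let
$\tau=q+\cdots$ be the power series defined by
\begin{equation}\label{Tau}
\frac{\alpha\Phi_\beta(\tau)-\beta\Phi_\alpha(\tau)}{\alpha-\beta}=q.
\end{equation}

\begin{cor}[{\cite[Theorem 1.4]{EB2}}]\label{Hyperbolic}
The series
$\Hh(z,q)=\sum_{n\ge3}\frac{q^{n-1}}{(n-1)!}\sum_{j}z^j\int^H_{\oM_{0,n}}\psi_1^j$
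satisfies
\[
\Hh(0,q)=\frac{\Phi_\alpha(\tau)-\Phi_\beta(\tau)}{\alpha-\beta},
\qquad
\Hh(z,q)=\frac{z(\Phi_{z+\alpha+\beta}(\tau)-q)+\alpha\beta\Hh(0,q)}
{(z+\alpha)(z+\beta)}.
\]
\end{cor}

For a line bundle $L$ on a smooth projective variety $X$ over $\C$, write
$\chi_y(X,L)=\sum_p\chi(X,\Omega_X^p\otimes L)y^p$.

\begin{cor}[{\cite[Proposition 1.5]{EB2}}]\label{Chiy}
With $\alpha=1$ and $\beta=-y$ in \eqref{Tau}, we have
\[
\sum_{n\ge3}\frac{q^{n-1}}{(n-1)!}\sum_{j\ge0}z^j\chi_y(\oM_{0,n},L_1^j)
=\frac{\Phi_{\frac{1+yz}{1-z}}(\tau)-\Phi_{-y}(\tau)}{1+y}.
\]
\end{cor}

When $\beta=-\alpha$, equation \eqref{Tau} gives $\tau=\arcsinh(\alpha q)/\alpha$.
Substituting this value yields the formulas of \cite{EB2} for the Lorentz formal group
law and for twisted signatures.

\subsection{AI usage}

This article, including its proofs, was written by an AI system.

\section{The topological recursion relation and the dilaton equation}

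\subsection{The topological recursion relation in cobordism}

We write $f\equiv g$ when $f-g$ is regular. The group law has the form
\begin{equation}\label{FGL}
u+_\Omega v=u+v+uv\,Q(u,v),\qquad Q\in\L^*[\![u,v]\!].
\end{equation}
Let $u=t+_\Omega\psi(L)$ and $v=\bar t+_\Omega\psi(M)$ for line bundles $L,M$ on a
smooth variety $X$. Since $\psi(L)$ and $\psi(M)$ are nilpotent, $u$ and $v$ are
invertible in $\Omega^*(X)(\!(t)\!)$, and $Q(u,v)$ is a well-defined regular series.
Dividing \eqref{FGL} by $uv$ gives
\begin{equation}\label{Fractions}
\frac{u+_\Omega v}{uv}\equiv\frac1u+\frac1v,
\qquad\text{and in particular}\qquad
\frac1{\bar u}\equiv-\frac1u.
\end{equation}

Call a set $T$ \emph{admissible} if $\{2,3\}\subseteq T\subsetneq\{2,\dots,n\}$. Let
\[
i_T\colon D^T=\oM_{0,T\cup\{a\}}\times\oM_{0,T^c\cup\{b\}}\longrightarrow\oM_{0,n}
\]
be the corresponding boundary divisor, where $a,b$ are the branches of the node. We
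use three classical facts \cite{Knudsen,Keel,Witten}; for the first, see also
\cite[equation (9)]{Getzler}.
\begin{enumerate}
\item[(a)] $L_1\cong\Oo(\sum_TD^T)$, the sum being over admissible $T$.
\item[(b)] For admissible $T$ and $T'$, the divisors $D^T$ and $D^{T'}$ are disjoint
unless one set contains the other. If $T'\subsetneq T$, then $D^{T'}$ meets $D^T$
transversally, in the pullback of the divisor $D^{T'}$ of $\oM_{0,T\cup\{a\}}$.
\item[(c)] The normal bundle of $D^T$ is $L_a^\vee\otimes L_b^\vee$.
\end{enumerate}

\begin{prop}[Topological recursion relation]\label{TRR}
For $n\ge3$, we have in $\Omega^*(\oM_{0,n})(\!(t)\!)$
\[
\frac1{t+_\Omega\psi_1}-\frac1t\equiv\sum_{T\textnormal{ admissible}}
(i_T)_*\frac1{(t+_\Omega\psi_a)(\bar t+_\Omega\psi_b)}.
\]
\end{prop}

\begin{proof}
All sums run over admissible sets. For $1\le r\le n-2$, let
\[
M_r=\Oo\Bigl(\sum_{|T|\le r}D^T\Bigr),\qquad u_r=t+_\Omega\psi(M_r).
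\]
Then $u_1=t$, and $u_{n-2}=t+_\Omega\psi_1$ by (a). Fix $r\ge2$. By (b), the divisors
with $|T|=r$ are disjoint. Their union is therefore a smooth divisor, and its class is
$c_1^\Omega(M_r\otimes M_{r-1}^\vee)$. Hence
\[
u_{r-1}+_\Omega\bar u_r=\psi(M_{r-1}\otimes M_r^\vee)=-\sum_{|T|=r}(i_T)_*(1).
\]
For $|T|=r$ we also have
\begin{equation}\label{Restrict}
i_T^*M_{r-1}\cong L_a,\qquad i_T^*M_r\cong L_b^\vee.
\end{equation}
The first isomorphism follows from (b) and from (a) on $\oM_{0,T\cup\{a\}}$, with $a$
in the role of $1$. The second follows from the first and (c). Now \eqref{Fractions}
and the projection formula give
\[
\frac1{u_r}-\frac1{u_{r-1}}\equiv-\frac{u_{r-1}+_\Omega\bar u_r}{u_{r-1}\bar u_r}
=\sum_{|T|=r}(i_T)_*\frac1{(t+_\Omega\psi_a)(\bar t+_\Omega\psi_b)}.
\]
Sum over $2\le r\le n-2$.
\end{proof}

\subsection{The dilaton equation in cobordism}

The Lazard ring is torsion-free, so identities in it may be checked in
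$\L^*_\Q=\L^*\otimes\Q$. Let $\epsilon(x)=x+\cdots\in\L^*_\Q[\![x]\!]$ be the
exponential of $+_\Omega$, so that $\epsilon(x+x')=\epsilon(x)+_\Omega\epsilon(x')$.
Write $c_1$ for the first Chern class in the Chow ring, and let $\td$ be the
multiplicative characteristic class with $\td(L)=c_1(L)/\epsilon(c_1(L))$ on line
bundles. The Riemann--Roch formula for cobordism (\cite[Section 4.1]{LM},
\cite{Panin}) states that for line bundles $N_i$ on a smooth projective variety $X$,
\begin{equation}\label{RR}
\int_X^\Omega\prod_i\psi(N_i)^{d_i}
=\int_X^{\CH}\td(T_X^\vee)\prod_i\epsilon(c_1(N_i))^{d_i}.
\end{equation}

\begin{prop}[Dilaton equation]\label{Dilaton}
For $n\ge3$ and any monomial $\psi^d=\psi_1^{d_1}\cdots\psi_n^{d_n}$,
\[
\int_{\oM_{0,n+1}}^\Omega\psi_{n+1}\psi^d=(n-2)\int_{\oM_{0,n}}^\Omega\psi^d.
\]
\end{prop}

\begin{proof}
Let $\pi\colon\oM_{0,n+1}\to\oM_{0,n}$ be the universal curve, let $U$ be the
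complement of the nodes and marked points of its fibers, and put $\ell=c_1(L_{n+1})$.
The complement of $U$ is a union of closed boundary strata on which the marking $n+1$
belongs to a factor $\oM_{0,3}$, so $L_{n+1}$ is trivial on each of them. By the
excision sequence \cite[Proposition 1.8]{Fulton}, $\ell$ annihilates every Chow class
that vanishes on $U$.

Let $\gamma_n$ and $\gamma_{n+1}$ be the integrands on the right of \eqref{RR} for
$\psi^d$ on $\oM_{0,n}$ and on $\oM_{0,n+1}$. On $U$, the map $\pi$ is smooth with
relative cotangent bundle $L_{n+1}$, and $L_i\cong\pi^*L_i$ for $i\le n$. Thus
$\gamma_{n+1}-\td(L_{n+1})\pi^*\gamma_n$ vanishes on $U$. Multiplying by
$\epsilon(\ell)$, which is a multiple of $\ell$, we obtain
\[
\epsilon(\ell)\gamma_{n+1}=\ell\cdot\pi^*\gamma_n.
\]
Integrate both sides. On a fiber of $\pi$, the bundle $L_{n+1}$ is the dualizing sheaf
twisted by the $n$ markings, so $\pi_*\ell=n-2$ and the result follows.
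\end{proof}

\section{The recursion}

\subsection{The recursion in cobordism}

We work in $\L^*_\Q(\!(t)\!)[\![q]\!]$, omit $q$ from the notation, and denote
$\partial/\partial q$ by a prime. The regular series form the subring
$\L^*_\Q[\![t,q]\!]$, which is preserved by the involution $t\mapsto\bar t$. Set
$A_1(t)=t$ and $A_2(t)=-1$, so that $E(t)=\sum_{m\ge0}A_{m+1}(t)q^m/m!$.

\begin{proof}[Proof of Proposition \ref{Log}]
Take $n=m+3$ in Proposition \ref{TRR}. For $1\le j\le m$ there are $\binom mj$
admissible sets with $|T^c|=j+1$. For these,
$D^T=\oM_{0,m-j+3}\times\oM_{0,j+2}$, with the markings $1$ and $b$ on the second
factor. Integrating the relation against $1$ and against $\psi_1$ gives
\begin{align*}
A_{m+3}(t)-\frac{[\oM_{0,m+3}]}t
&\equiv\sum_{j=1}^m\binom mjA_{m-j+3}(t)\,A_{j+2}(\bar t),\\
\bar tA_{m+3}(t)-\frac{m[\oM_{0,m+2}]}t
&\equiv\sum_{j=1}^m\binom mjA_{m-j+3}(t)\,(j-1)A_{j+1}(\bar t).
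\end{align*}
For the first term of the second line, note that $\psi_1-\bar t$ is a regular multiple
of $u=t+_\Omega\psi_1$, by \eqref{FGL} applied to $\psi_1=\bar t+_\Omega u$. The other
terms of that line come from the dilaton equation. The exceptions are the term
$m[\oM_{0,m+2}]$ for $m=0$, which is read as zero, and the term $j=1$; these vanish as
written because $\psi_1=0$ on $\oM_{0,3}$.

In each line, the first term on the left is the negative of the missing $j=0$ term of
the sum. Multiply by $q^m/m!$ and sum over $m\ge0$. With
$B=\sum_m[\oM_{0,m+3}]q^m/m!$, we get
\[
E''(t)E'(\bar t)\equiv-\frac Bt,\qquad
E''(t)\bigl(qE'(\bar t)-E(\bar t)\bigr)\equiv-\frac{qB}t.
\]
Consequently both $\bar tE''(t)E'(\bar t)$ and $E''(t)E(\bar t)$ are regular. The
second equals $\bar t/t=-1+\cdots$ at $q=0$, so it is a unit of $\L^*_\Q[\![t,q]\!]$.
Their quotient $\bar tE'(\bar t)/E(\bar t)=W'(\bar t)$ is therefore regular. Hence
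$W'(t)$ is regular, and so is $W$, since it vanishes at $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Since $E=te^{W/t}$, the series \eqref{Product} equals
\[
W'(t)\exp\Bigl(\frac{W(t)}t+\frac{W(\bar t)}{\bar t}\Bigr).
\]
By Proposition \ref{Log}, the two terms in the exponent have at most simple poles.
Their residues cancel because $\bar t=-t+\cdots$, so \eqref{Product} is regular.

Uniqueness is a triangularity argument, as in \cite{EB2}. The coefficient of
$q^{n-2}/(n-2)!$ in \eqref{Product} gives
\[
A_n(t)\equiv-\frac1{\bar t}\sum_{j=1}^{n-2}\binom{n-2}jA_{n-j}(t)A_{j+1}(\bar t),
\]
so the polar part of $A_n$ is determined by $A_2,\dots,A_{n-1}$. By \eqref{FGL},
\[
\frac1{t+_\Omega x}=\sum_{i\ge0}\frac{(-x)^i(1+tQ(t,x))^i}{t^{i+1}}
=\sum_{j\ge0}b_j(t)x^j,\qquad b_j(t)=(-1)^jt^{-j-1}+O(t^{-j}).
\]
The polar parts of the $b_j$ are thus linearly independent over $\L^*$. As
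$A_n=\sum_{j=0}^{n-3}b_j(t)\int_{\oM_{0,n}}^\Omega\psi_1^j$, the polar part of $A_n$
determines these integrals, and hence $A_n$ itself. Induction on $n$ finishes the
proof.
\end{proof}

\subsection{The recursion in the hyperbolic formal group law}

For a power series $f(x)$, put
\[
\langle f\rangle=\sum_{n\ge3}\frac{q^{n-1}}{(n-1)!}\int_{\oM_{0,n}}^Hf(\psi_1).
\]
The variable $s=-1/t$ and the values substituted for it below are taken from
\cite[Section 3.2]{EB2}.

\begin{proof}[Proof of Corollary \ref{Hyperbolic}]
We have
\[
-\frac1{t+_Hx}=K_s(x):=\frac{s+\alpha\beta x}{1-(s-\alpha-\beta)x},
\qquad\text{so}\qquad
\frac Et=1+s\bigl(q+\langle K_s\rangle\bigr).
\]
Each coefficient of a power of $q$ in $\langle K_s\rangle$ is a polynomial in $s$, and
so the same holds for $W=-s^{-1}\log(E/t)$. By Proposition \ref{Log}, these
coefficients of $W$ are constant in $s$. Writing $W=-\sigma(q)$, we obtain
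\begin{equation}\label{Master}
q+\langle K_s\rangle=\Phi_s(\sigma)\qquad\text{in }\Q[\alpha,\beta,s][\![q]\!].
\end{equation}
Since $K_\alpha=\alpha$ and $K_\beta=\beta$, this gives
$\Phi_\alpha(\sigma)=q+\alpha\langle1\rangle$ and
$\Phi_\beta(\sigma)=q+\beta\langle1\rangle$. Eliminating $\langle1\rangle$ shows that
$\sigma=\tau$, and eliminating $q$ gives the formula for $\Hh(0,q)=\langle1\rangle$.
The formula for $\Hh(z,q)=\langle1/(1-zx)\rangle$ follows from \eqref{Master} on
applying $\langle\,\cdot\,\rangle$ to the identity
\[
zK_{z+\alpha+\beta}(x)+\alpha\beta=\frac{(z+\alpha)(z+\beta)}{1-zx}.\qedhere
\]
\end{proof}

\section{Twisted $\chi_y$-genera}

In this section the ground field is $\C$, and $\alpha=1$, $\beta=-y$. We convert
twisted genera into psi-class intersections as in \cite[Section 4.3]{EB2}, and then
read off the answer from \eqref{Master}.

\begin{proof}[Proof of Corollary \ref{Chiy}]
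The series $\phi(x)=(1+x)/(1-yx)$ satisfies $\phi(u+_Hv)=\phi(u)\phi(v)$ and
$\phi(x)=1+(1+y)x+\cdots$. So the exponential $\epsilon$ of $+_H$ satisfies
\[
\phi(\epsilon(x))=e^{(1+y)x},\qquad\text{that is,}\qquad
\epsilon(x)=\frac{e^{(1+y)x}-1}{1+ye^{(1+y)x}}.
\]
Let $\lambda_i$ be the Chern roots of $T_X$. The Hirzebruch--Riemann--Roch theorem
\cite{Hirzebruch} and the specialization of \eqref{RR} to $+_H$ give
\[
\chi_y(X,L^j)=\int_X^{\CH}e^{j(1+y)c_1(L)}
\prod_i\frac{\lambda_i(1+ye^{-(1+y)\lambda_i})}{1-e^{-(1+y)\lambda_i}}
=\int_X^H\phi(\psi(L))^j.
\]
The required generating function is therefore $\langle1/(1-z\phi)\rangle$. For
$s=(1+yz)/(1-z)$ we have
\[
\frac{1+y}{1-z\phi(x)}=\frac{(1+y)(1-yx)}{1-z-(y+z)x}=K_s(x)+y=K_s(x)-K_{-y}(x).
\]
By \eqref{Master}, applying $\langle\,\cdot\,\rangle$ to the right-hand side gives
$\Phi_s(\tau)-\Phi_{-y}(\tau)$.
\end{proof}

\end{document}
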